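\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\papersubsection}[1]{\subsection{#1}\ \par\nopagebreak[4]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\setlist[enumerate]{label=\textup{(\roman*)}}
\begin{document}

\begin{center}
{\Large\bfseries Inscribed parallelotopes and equipartitions\\[3pt]
in dimension five}
\end{center}
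\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip15pt
\begin{center}
\begin{minipage}{14cm}
\textbf{Abstract.} We determine the dimensions in which a convex body must
have an inscribed parallelotope. For centrally symmetric bodies they are
exactly $n\leq5$, and without symmetry there are counterexamples for all
$n\geq4$. We also list the regular polytopes of dimension $n\geq3$ that have
an affine copy inscribed in the unit ball of every $n$-dimensional normed
space. The threshold five governs Gr\"unbaum's equipartition problem as well:
every centrally symmetric mass in $\R^n$ can be cut into $2^n$ equal parts by
$n$ hyperplanes if and only if $n\leq5$. The existence proofs deform the
Euclidean solutions through an equivariant bordism and use convexity to
control loss of rank.

\vskip5pt
\textbf{AI declaration.} This article was written by an AI system and has not
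been refereed.
\end{minipage}
\end{center}

\section{Introduction}

A polytope is \emph{inscribed} in a convex body $K\subset\R^n$ if all of its
vertices lie on $\partial K$. An \emph{affine copy} of a polytope is its image
under an invertible affine map, and a \emph{parallelotope} is an affine copy
of the $n$-cube. The inscribed parallelotope problem asks in which dimensions
every convex body, or every centrally symmetric one, has an inscribed
parallelotope. For the unit ball of a norm, an inscribed parallelotope
centered at the origin amounts to a basis $v_1,\ldots,v_n$ with
\begin{equation}\label{eq:signs}
 \|\pm v_1\pm\cdots\pm v_n\|=1\qquad\text{for all choices of signs.}
\end{equation}
The problem belongs to a classical family. Besicovitch~\cite{Bes} inscribed
an affine-regular hexagon in every plane convex body, and
Gr\"unbaum~\cite{Gru59} inscribed an affine-regular octagon in every symmetric
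one. Surveys of such questions are~\cite[Section~B3]{CFG}
and~\cite[Section~11]{KW}.

In a normed plane, fix a unit vector $u$ and move $v$ along the unit circle
from $u$ to $-u$. The difference $\|u+v\|-\|u-v\|$ changes sign, and a zero
gives~\eqref{eq:signs} after scaling. Inscribed parallelepipeds in $\R^3$ go
back to Bielecki and Radziszewski~\cite{BR}, and Hausel, Makai and
Sz\H{u}cs~\cite{HMS} inscribed a cube in every symmetric body in $\R^3$. In
general one has $2^n$ conditions on $n^2+n$ parameters, or $2^{n-1}$
conditions on $n^2$ parameters in the symmetric case. This count says nothing
about general bodies in dimension four, or about symmetric bodies in
dimensions up to six. Our first theorem decides all of these cases.

\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item If $n\leq5$, every $n$-dimensional real normed space has a basis
satisfying~\eqref{eq:signs}.
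\item If $n\geq6$, some smooth, strictly convex, centrally symmetric body in
$\R^n$ has no inscribed parallelotope.
\item If $n\geq4$, some smooth, strictly convex body in $\R^n$ has no
inscribed parallelotope.
\end{enumerate}
\end{theorem}

The norm in (i) is arbitrary, and the vectors are required to be independent.
Independence is the delicate point: the equations~\eqref{eq:signs} always have
degenerate solutions, and flat faces of the ball allow genuine solutions to
collapse in a limit. The same method handles the other regular polytopes.

\begin{theorem}\label{thm:regular}
Let $P$ be a convex regular polytope of dimension $n\geq3$. Every centrally
symmetric convex body in $\R^n$ has an inscribed affine copy of $P$ if and
only if $P$ is a simplex, a cross-polytope, a cube with $n\leq5$, the
icosahedron, or the $24$-cell.
\end{theorem}

Gr\"unbaum~\cite{Gru60} asked whether $n$ hyperplanes can cut any convex body
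in $\R^n$ into $2^n$ parts of equal volume. The question is usually studied
for \emph{masses}, that is, finite Borel measures vanishing on hyperplanes.
For masses the answer is positive when $n\leq3$, by Hadwiger~\cite{Had}. It is
negative when $n\geq5$, by Avis~\cite{Avis}, and when $n=4$, by a recent
theorem of Sober\'on~\cite{Sob}. See~\cite{BFHZ} for the history. For a
centrally symmetric mass, fixing one hyperplane and projecting a half-space
from the center lowers the dimension by one. Hadwiger's theorem therefore
covers symmetric masses in $\R^4$; compare~\cite{Ziv}. In $\R^5$ this
reduction is blocked by Sober\'on's example, but the conclusion survives.

\begin{theorem}\label{thm:mass}
If $2\leq n\leq5$, every mass in $\R^n$ invariant under $x\mapsto-x$ is cut
into $2^n$ equal parts by $n$ hyperplanes through the origin. If $n\geq6$,
there is a centrally symmetric convex body in $\R^n$ that no $n$ hyperplanes
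cut into $2^n$ parts of equal volume.
\end{theorem}

Our starting point is Yang's proof of Petty's equilateral-set conjecture in
dimension five~\cite{Yang}. Yang joins a hypothetical counterexample to the
Euclidean norm and regards all solutions along the path as a bordism with a
free action of a finite group. Convexity restricts the linear relations that a
singular solution can satisfy. A cut at a small determinant level, followed by
polar decomposition, then produces a contradiction in the homology of a
quotient of $\SO(n)$. We take this scheme from~\cite{Yang}.

Two additions are needed. First, our Euclidean solution sets have more than
the expected dimension, so the fundamental class is replaced by the Euler
class of an excess bundle. Second, for the cube we spend the free edge lengths
on making the rows of the \emph{inverse} matrix equally long. A singular limit
then has a relation involving every generator, and convexity forbids such a
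relation. For the $24$-cell singular limits cannot be excluded, but their
kernels lie on twelve lines that are permuted freely by a group of order
three. There the determinant cut is used in full.

Euler-class arguments for inscription and partition problems have a long
history; see in particular~\cite{HMS,Mak95,Mak07}. Our perturbation of the
ball in Lemma~\ref{lem:perturb} is modeled on Sober\'on's perturbation of the
Gaussian, and the case $n=4$ of Theorem~\ref{thm:main}(iii) relies on his
algebraic result, quoted as Lemma~\ref{lem:soberon}. The cases we regard as
new are $n=5$ in Theorems~\ref{thm:main}(i) and~\ref{thm:mass}, $n=6$ in
Theorem~\ref{thm:main}(ii), $n=4$ in Theorem~\ref{thm:main}(iii), and the
$24$-cell. Makeev has published many short notes on low-dimensional problems
of this kind. We have not been able to consult all of them, and individual
positive cases may occur there.

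Section~\ref{sec:prelim} states the tools we quote. Section~\ref{sec:config}
studies singular configurations, proves the bordism obstruction and constructs
the perturbed balls. Section~\ref{sec:proof} computes the Euler classes and
proves the three theorems, together with a consequence for kissing numbers in
dimension four.

\section{Preliminaries}\label{sec:prelim}

The Euclidean norm is $|\cdot|$, the standard basis is $e_1,\ldots,e_n$, and
$\GL_n^+$ is the group of real matrices with positive determinant.

\papersubsection{Transversality}

We use transversality once to build a bordism and several times to show that
an overdetermined system has no solution. Both statements are standard;
see~\cite[Chapters~2 and~3]{Hirsch}.

\begin{lemma}\label{lem:transverse}
Let $s$ be a continuous section of a smooth Euclidean vector bundle over a
manifold $Y$ with boundary. Suppose that the restriction of $s$ to a union
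$Y_0$ of boundary components is smooth and transverse to zero. Then $s$ is a
uniform limit of smooth sections $s'$ that agree with $s$ on $Y_0$ and such
that $s'$ and $s'|_{\partial Y}$ are transverse to zero. The zero set of each
$s'$ is a manifold whose boundary is its intersection with $\partial Y$.
\end{lemma}

\begin{lemma}\label{lem:generic}
Let $M$ be a manifold, $\mathcal G$ a finite-dimensional vector space, and
$\Theta:M\times\mathcal G\to\R^N$ a smooth map that is affine and onto in the
second variable. If $N>\dim M$, then $\Theta(\cdot,H)$ has no zero for almost
every $H\in\mathcal G$.
\end{lemma}

Indeed, $\Theta^{-1}(0)$ is a manifold of dimension less than
$\dim\mathcal G$, so its projection to $\mathcal G$ has measure zero.

\papersubsection{Euler classes}

Let $G\subset\SO(n)$ be a finite group, acting on matrices by
$A\mapsto Ag^{-1}$. The action on $\GL_n^+$ is free. Cohomology has
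coefficients in $\F_p$, where either $p=2$ or $|G|$ is odd. In the second case
$G$ preserves all orientations that occur below. A representation $W$ of $G$
defines a vector bundle over $\SO(n)/G$, whose Euler class we call $e(W)$. For
$p=2$ this is the top Stiefel--Whitney class, and $e(0)=1$. The zero set of a
transverse section is Poincar\'e dual to $e(W)$. A homomorphism $a:G\to\F_p$
defines a class $a\in H^1(\SO(n)/G)$.

The following facts are in~\cite{Borel,Hatcher,MS}.

\begin{lemma}\label{lem:cohomology}
\begin{enumerate}
\item Let $\xi$ be a real plane bundle over a compact manifold $B$, and let
$w$ be the first Stiefel--Whitney class of the tautological line bundle over
$\mathbb P(\xi)$. Then $H^*(\mathbb P(\xi);\F_2)$ is free over $H^*(B;\F_2)$
on $1,w$, and $w^2=w_1(\xi)w+w_2(\xi)$. The projection of the flag bundle of
any real vector bundle is injective on $\F_2$-cohomology.
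\item The ring $H^*(\Gr_2(\R^5);\F_2)$ is generated by the classes $w_1,w_2$
of the tautological bundle, subject to $w_1^4+w_1^2w_2+w_2^2=0$ and one
relation of degree five. In particular $w_1^4\ne0$.
\item On a lens space $S^3/C_3$, let $a$ be the class of an isomorphism
$C_3\to\F_3$, and let $e$ be the Euler class of the plane bundle of a
nontrivial rotation representation of $C_3$. Then $a\cup e\ne0$ in
$H^3(S^3/C_3;\F_3)$.
\end{enumerate}
\end{lemma}

\papersubsection{Multilinear coefficients of forms}

Given vectors $u_1,\ldots,u_n$ and a set $S\subset\{1,\ldots,n\}$, write
$\partial_S$ for the product of the directional derivatives along $u_i$,
$i\in S$. If $H$ is a form of degree $|S|$, the constant $\partial_SH$ is the
coefficient of $\prod_{i\in S}y_i$ in $H(\sum y_iu_i)$. The next lemma is the
algebraic core of Sober\'on's counterexample.

\begin{lemma}[Sober\'on~\cite{Sob}]\label{lem:soberon}
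There are a cubic form $H_3$ and a quartic form $H_4$ on $\R^4$ such that, for
every orthonormal basis $u_1,\ldots,u_4$, at least one of the five numbers
$\partial_SH_{|S|}$ with $|S|\geq3$ is nonzero.
\end{lemma}

It is used only for the case $n=4$ of Theorem~\ref{thm:main}(iii).

\section{Inscribed configurations and relation lines}\label{sec:config}

We first find the kernels that a singular solution can have. We then prove the
obstruction that turns this information into an existence theorem. The last
subsection contains the constructions behind the negative results.

\papersubsection{Configuration matrices and linear relations}

Let $P\subset\R^n$ be a polytope with $P=-P$. Call a matrix $A$
\emph{inscribing} for $P$ and a norm $\|\cdot\|$ if $\|Av\|=1$ for every
vertex $v$ of $P$. We allow $A$ to be singular. Such a matrix maps $P$ into
the unit ball, and hence maps the interior of $P$ into the open unit ball.
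Consequently
\begin{equation}\label{eq:interior}
 v-sc\notin\operatorname{int}P\qquad
 \text{for every vertex $v$, every $c\in\ker A$ and every $s\in\R$.}
\end{equation}

We scale all regular polytopes to have vertices of Euclidean length one. The
cube has vertices $\eta/\sqrt n$ with $\eta\in\{\pm1\}^n$. The $24$-cell lies
in the quaternions $\mathbb H=\R^4$, and its vertices form the group
\[
 \bigl\{\pm1,\ \pm\mathbf i,\ \pm\mathbf j,\ \pm\mathbf k,\
 \tfrac12(\pm1\pm\mathbf i\pm\mathbf j\pm\mathbf k)\bigr\}.
\]
In coordinates $x_0,\ldots,x_3$ its facets are given by $\pm x_l\pm x_m\leq1$
with $l\ne m$. Let $\mathcal L$ be the set of the twelve lines spanned by the
facet normals.

\begin{lemma}\label{lem:kernel}
Let $A$ be inscribing for $P$ and some norm.
\begin{enumerate}
\item If $P$ is the cube, every vector in $\ker A$ has a zero coordinate.
\item If $P$ is the icosahedron, $A$ is invertible.
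\item If $P$ is the $24$-cell, then $\ker A=0$ or $\ker A\in\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne c\in\ker A$.

(i) If no coordinate of $c$ vanishes, take the vertex $v$ with the same signs
as $c$. Then $v-sc$ is interior for small $s>0$, contrary
to~\eqref{eq:interior}.

(ii) The angle $\theta$ between a vertex and the center of an incident face
satisfies $\tan\theta=3-\sqrt5<1$. The radial projections of the faces are
spherical equilateral triangles of circumradius $\theta$, so some vertex $v$
makes an angle at most $\theta$ with $c$. The outer normal of each face at $v$
then makes an angle at most $2\theta<\pi/2$ with $c$. Again $v-sc$ is interior
for small $s>0$.

(iii) Left multiplications by vertices are symmetries of $P$. They permute
$\mathcal L$ and act transitively on the vertices. We may therefore assume
that $\langle c,v\rangle$ is largest at the vertex $1$. Comparison with the
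vertices $\frac12(1\pm\mathbf i\pm\mathbf j\pm\mathbf k)$ gives
\[
 c_0\geq|c_1|+|c_2|+|c_3|.
\]
The facets through $1$ are $x_0\pm x_l\leq1$. If $c_0>|c_l|$ for $l=1,2,3$,
then $1-sc$ is interior for small $s>0$. Hence $c_0=|c_l|$ for some $l\geq1$,
and the other two coordinates vanish. So $\ker A$ is a subspace contained in
the union of the twelve lines, and it is one of them.
\end{proof}

For the cube, a normalization removes singular limits altogether. Call an
invertible matrix \emph{balanced} if the rows of its inverse all have the same
Euclidean length.

\begin{lemma}\label{lem:balanced}
If a matrix $A$ is inscribing for the cube and some norm, and $A$ is a limit
of balanced matrices $A_m$, then $A$ is invertible.
\end{lemma}

\begin{proof}
Suppose that $A$ is singular. The common length $\ell_m$ of the rows of
$A_m^{-1}$ then tends to infinity. Along a subsequence, $\ell_m^{-1}A_m^{-1}$
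converges to a matrix $B$ with unit rows, and
\[
 AB=\lim_m\ell_m^{-1}A_mA_m^{-1}=0.
\]
Choose $y$ orthogonal to no row of $B$. Then $By$ lies in $\ker A$ and has no
zero coordinate. This contradicts Lemma~\ref{lem:kernel}(i).
\end{proof}

\papersubsection{The configuration bordism and the determinant cut}

The next lemma is the form of the argument of~\cite{Yang} that we need. We
perturb the equations and not the norm, so no smoothness of the norm is
required.

Let $G$ and $p$ be as in Section~\ref{sec:prelim}, and let $W_0,W_1$ be
orthogonal representations of $G$. A continuous family
\[
 \Phi_t=(\Phi_t^0,\Phi_t^1):\GL_n^+\longrightarrow W_0\oplus W_1,
 \qquad 0\leq t\leq1,
\]
is \emph{admissible} if $\Phi_t(Ag^{-1})=g\,\Phi_t(A)$ for all $g\in G$, and
$\Phi_0^0$ is smooth and transverse to zero with zero set $\SO(n)$. We call
$W_1$ the \emph{excess representation}. Put
\[
 Z=\{(t,A):\Phi_t(A)=0\},\qquad
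 Z_\varepsilon=Z\cap\{\det A=\varepsilon\}.
\]

\begin{lemma}\label{lem:cut}
Let $\Phi$ be admissible and suppose that $\Phi_1$ has no zero. Let
$0<\varepsilon<1$, and assume that $Z\cap\{\det A\geq\varepsilon\}$ is
compact.
\begin{enumerate}
\item If $Z_\varepsilon$ is empty, then $e(W_1)=0$. In particular this holds
whenever $Z$ is compact.
\item If there is a continuous equivariant map $Z_\varepsilon\to G$, then
$a\cup e(W_1)=0$ for every homomorphism $a:G\to\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=\SO(n)/G$. The polar map
\[
 \pi(A)=A(A^{\mathsf T}A)^{-1/2}
\]
is a smooth retraction of $\GL_n^+$ onto $\SO(n)$ and satisfies
$\pi(Ag^{-1})=\pi(A)g^{-1}$. The proof has three steps.

\textbf{Step 1.} Make the Euclidean end transverse.

Choose a smooth equivariant map $\sigma:\SO(n)\to W_1$ transverse to zero, and
let $\Sigma=\sigma^{-1}(0)/G$. This closed submanifold of $M$ is dual to
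$e(W_1)$. Extend the family to $-1\leq t\leq0$ by
\[
 \Phi_t=\bigl(\Phi_0^0,\ (1+t)\Phi_0^1-t\,\sigma\circ\pi\bigr).
\]
All new zeros lie in $[-1,0]\times\SO(n)$. The map $\Phi_{-1}$ is smooth and
has zero set $\sigma^{-1}(0)$. It is transverse to zero, because $D\Phi_0^0$
is onto with kernel $T\SO(n)$ and $D\sigma$ maps this kernel onto $W_1$.

\textbf{Step 2.} Construct the bordism.

Let $Y$ be the quotient by $G$ of $[-1,1)\times\{\det A\geq\varepsilon\}$,
with the corner $\{t=-1,\ \det A=\varepsilon\}$ removed. It is a manifold
whose boundary consists of the two parts $Y_0=\{t=-1\}$ and
$Y_\varepsilon=\{\det A=\varepsilon\}$. The family $\Phi$ defines a section
$s$ of a vector bundle over $Y$. There are no zeros at $t=1$ or on the removed
corner, so the zero set of $s$ is compact.

Choose a relatively compact open neighborhood $U$ of this zero set. In
case~(i) we take $U$ disjoint from $Y_\varepsilon$. In case~(ii),
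$Z_\varepsilon$ is a disjoint union of compact sets permuted freely and
transitively by $G$. These sets have disjoint neighborhoods permuted in the
same way. We may thus take $U$ so small that the $G$-covering is trivial over
$U\cap Y_\varepsilon$.

On the compact frontier of $U$, the length of $s$ has a positive minimum.
Apply Lemma~\ref{lem:transverse} with an error smaller than this minimum. The
zeros of the new section in $U$ form a compact manifold $B$ with
\[
 \partial B=\Sigma\sqcup B_\varepsilon,\qquad
 B_\varepsilon\subset U\cap Y_\varepsilon.
\]
If $p$ is odd, $B$ is oriented, since $Y$ and the bundle are.

\textbf{Step 3.} Compare the two ends.

The polar map induces $\pi:B\to M$, which is the inclusion on $\Sigma$. For
every class $y\in H^*(M)$ of degree $\dim M-\dim W_1$ we obtain
\begin{equation}\label{eq:ends}
 \langle y\cup e(W_1),[M]\rangle
 =\pm\langle y,[\Sigma]\rangle
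 =\pm\langle\pi^*y,[B_\varepsilon]\rangle.
\end{equation}
In case~(i) the right side is zero, and Poincar\'e duality gives $e(W_1)=0$.
In case~(ii), the class $\pi^*a$ is determined by the $G$-covering of $B$, and
so it vanishes on $B_\varepsilon$. Hence~\eqref{eq:ends} is zero for every $y$
of the form $y'\cup a$. Duality gives $a\cup e(W_1)=0$.
\end{proof}

\papersubsection{Perturbations of the ball}

For a polynomial $H$ put
\[
 K_H=\{x\in\R^n:|x|\leq2,\ |x|^2+H(x)\leq1\}.
\]
If $H$ is small in $C^2$ on the ball of radius two, then $K_H$ is a smooth
strictly convex body, and $|x|^2+H(x)=1$ on its boundary. It is centrally
symmetric when $H$ is even.

\begin{lemma}\label{lem:perturb}
For $3\leq s\leq n$ let $H_s$ be a form of degree $s$ on $\R^n$, possibly
zero. Suppose that for every orthonormal basis there is a set $S$ with
$|S|\geq3$ and $\partial_SH_{|S|}\ne0$. Then, for all small $\tau>0$, the body
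$K_H$ with $H=\sum_s\tau^sH_s$ has no inscribed parallelotope.
\end{lemma}

\begin{proof}
Put $F=|x|^2+H$. Suppose that the points $x+\sum_i\eta_ib_iu_i$, with
$\eta\in\{\pm1\}^n$, all lie on $\partial K_H$, where $b_i>0$ and $|u_i|=1$.
For nonempty $S$, the fundamental theorem of calculus gives
\[
 0=2^{-n}\sum_\eta\Bigl(\prod_{i\in S}\eta_i\Bigr)
      F\Bigl(x+\sum_i\eta_ib_iu_i\Bigr)
  =\Bigl(\prod_{i\in S}b_i\Bigr)\,
      \mathbb E\,(\partial_SF)\Bigl(x+\sum_i\theta_ib_iu_i\Bigr).
\]
Here the $\theta_i$ are independent, uniform on $[-1,1]$ for $i\in S$ and
uniform on $\{\pm1\}$ otherwise. So $\partial_SF$ has mean zero for a
probability measure on $K_H$. It follows that
\[
 \langle u_i,u_j\rangle=O(\tau^3)\quad(i\ne j),\qquad
 \tau^{|S|}\partial_SH_{|S|}=O\bigl(\tau^{|S|+1}\bigr)\quad(|S|\geq3),
\]
with constants independent of $x$, $b_i$ and $u_i$. If inscribed
parallelotopes existed for a sequence $\tau\to0$, a limit of the $u_i$ would
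be an orthonormal basis with $\partial_SH_{|S|}=0$ for all $|S|\geq3$. This
contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:many}
Let $n\geq2$, and let $P=-P$ be an $n$-dimensional polytope with $2N$
vertices, all of length one. If $N>n^2$, some centrally symmetric convex body
has no inscribed affine copy of $P$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the space of even polynomials of degree at most $8N$.
Suppose that $y_1,\ldots,y_m$, with $m\leq2N$, satisfy $y_j\ne\pm y_l$ for
$j\ne l$. The polynomials $\prod_{l\ne j}|y-y_l|^2|y+y_l|^2$ show that
$\mathcal G$ interpolates arbitrary values at these points.

Consider an affine copy $x+AP$. If $x=0$, one vertex from each opposite pair
gives $N>n^2$ such points, depending on the $n^2$ entries of $A$.

If $x\ne0$, the images of two different vertices $v,v'$ are opposite only when
$v+v'=z$, where $z=-2A^{-1}x$. In that case
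$\langle v,z\rangle=\langle v',z\rangle=|z|^2/2>0$. At most $N$ vertices
satisfy this inequality, so there are at most $N/2$ such pairs. Hence a set of
at least $3N/2>n^2+n$ vertices has images that are distinct up to sign. For a
fixed set of vertices, this property defines an open set of affine maps.

Apply Lemma~\ref{lem:generic} to the equations $|y|^2+H(y)=1$ on each of these
finitely many parameter manifolds. For almost every small $H\in\mathcal G$,
the body $K_H$ has no inscribed affine copy of $P$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We compute two Euler classes and then apply Lemma~\ref{lem:cut} three times:
to the cube, to the exceptional polytopes, and to masses. For a given norm
$\|\cdot\|$ we use the path of norms
\[
 \|x\|_t=(1-t)|x|+t\|x\|,\qquad 0\leq t\leq1.
\]
These norms are uniformly equivalent. The pairs $(t,A)$ with $A$ inscribing
for $P$ and $\|\cdot\|_t$ therefore form a compact set.

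\papersubsection{The excess bundles}

For $n\geq2$ let $G_n$ be the group of signed permutation matrices of
determinant one whose underlying permutation is the identity or the
transposition $(12)$. Let $\sgn:G_n\to\{\pm1\}$ be the sign of that
permutation. The even functions on $\{\pm1\}^n$ have the basis
$\eta_S=\prod_{i\in S}\eta_i$ with $|S|$ even. Let $U_n$ be the span of the
$\eta_S$ with $|S|=4$. For $n\leq5$, the even functions are the direct sum of
the constants, the span of the $\eta_i\eta_j$, and $U_n$.

\begin{lemma}\label{lem:cubeclass}
For $2\leq n\leq5$, the class $e(U_n)$ is nonzero in $H^*(\SO(n)/G_n;\F_2)$.
\end{lemma}

\begin{proof}
If $n\leq3$, then $U_n=0$. Let $\lambda$ be the line bundle of $\sgn$, and put
$w=w_1(\lambda)$. An element $g\in G_n$ multiplies $\eta_1\cdots\eta_n$ by the
product of its nonzero entries, which is $\det(g)\sgn(g)=\sgn(g)$. For $n=4$
this gives $e(U_4)=w$. That class is nonzero because $\SO(4)$ is connected.

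For $n=5$, the basis of $U_5$ consists of the functions
$(\eta_1\cdots\eta_5)\,\eta_j$. Thus $U_5\cong\R^5\otimes\sgn$, where $\R^5$
is the standard representation. The bundle of the standard representation is
trivialized by $(A,x)\mapsto Ax$. Hence the bundle of $U_5$ is
$\lambda^{\oplus5}$, and $e(U_5)=w^5$.

A point of $\SO(5)/G_5$ consists of an unordered pair of orthogonal lines and
an ordered triple of orthogonal lines in their complement. So this space is a
flag bundle over the space $Q$ of unordered orthogonal pairs, and $\lambda$ is
pulled back from $Q$. By Lemma~\ref{lem:cohomology}(i) it is enough to prove
$w^5\ne0$ on $Q$.

Let $\gamma$ be the tautological bundle over $\Gr_2(\R^5)$, and let $\xi$ be
the plane bundle of traceless self-adjoint endomorphisms of $\gamma$. Passing
to eigenlines identifies $\mathbb P(\xi)$ with $Q$. Changing the sign of an
endomorphism exchanges its positive and negative eigenlines, so the
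tautological line bundle is $\lambda$. If $\gamma$ splits as $L\oplus L'$,
then $\xi\cong\R\oplus(L\otimes L')$. The splitting principle gives
$w_1(\xi)=w_1(\gamma)$ and $w_2(\xi)=0$. By Lemma~\ref{lem:cohomology}(i) and
(ii),
\[
 w^2=w_1(\gamma)\,w,\qquad w^5=w_1(\gamma)^4\,w\ne0.\qedhere
\]
\end{proof}

For the $24$-cell, let $C_3\subset\SO(4)$ be generated by left multiplication
by the vertex $\omega=\frac12(-1+\mathbf i+\mathbf j+\mathbf k)$. Since
$\omega$ has order three, this map has no real eigenvector. So $C_3$ acts
freely on the lines through the origin, and in particular on $\mathcal L$ and
on the twelve pairs of opposite vertices.

\begin{lemma}\label{lem:cellclass}
Restriction to the vertices embeds the quadratic forms on $\R^4$ in the space
of even functions on the vertices of the $24$-cell. Let $W_1$ be the
orthogonal complement of the image. For an isomorphism $a:C_3\to\F_3$ one has
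$a\cup e(W_1)\ne0$ in $H^3(\SO(4)/C_3;\F_3)$.
\end{lemma}

\begin{proof}
A quadratic form vanishing at $1,\mathbf i,\mathbf j,\mathbf k$ has zero
diagonal. If it also vanishes at all points
$\frac12(\pm1\pm\mathbf i\pm\mathbf j\pm\mathbf k)$, its other coefficients
vanish too, because the functions $\eta_l\eta_m$ are independent.

Let $\zeta=e^{2\pi i/3}$. The generator of $C_3$ has eigenvalues
$\zeta,\zeta,\bar\zeta,\bar\zeta$ on $\R^4$. On quadratic forms the
eigenvalues $1,\zeta,\bar\zeta$ therefore have multiplicities $4,3,3$. On
even functions they have multiplicities $4,4,4$, since the action on the
twelve pairs is free. So $W_1$ is a nontrivial rotation representation of
dimension two.

Every element of $\SO(4)$ is uniquely of the form $x\mapsto R(ux)$, where $u$
is a unit quaternion and $R\in\SO(3)$ fixes $1$. The group $C_3$ acts only on
$u$, by right multiplication. Hence $\SO(4)/C_3\cong\SO(3)\times S^3/C_3$, and
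both $a$ and $e(W_1)$ come from the second factor.
Lemma~\ref{lem:cohomology}(iii) completes the proof.
\end{proof}

\papersubsection{Parallelotopes}

We combine the balanced normalization with the first case of
Lemma~\ref{lem:cut}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For $A\in\GL_n^+$ let $r(A)\in\R^n$ be the diagonal of
$(A^{\mathsf T}A)^{-1}$. Its entries are the squared lengths of the rows of
$A^{-1}$. Let $r_0(A)$ be its orthogonal projection to the hyperplane $\R^n_0$
of vectors with zero sum. Define
\[
 \Phi_t(A)=\Bigl(\bigl(\tfrac1n\|A\eta\|_t^2-1\bigr)_{\eta\in\{\pm1\}^n},\
                  r_0(A)\Bigr).
\]
The first component is an even function of $\eta$. Let $W_0$ be the direct sum
of $\R^n_0$ with the span of $1$ and the $\eta_i\eta_j$, and let $W_1=U_n$.
The family is $G_n$-equivariant. Its zeros are the balanced inscribing
matrices of positive determinant.

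At $t=0$ the map depends only on $T=A^{\mathsf T}A$ and takes values in $W_0$.
Its first component vanishes exactly when $T$ is diagonal with trace $n$. The
condition $r_0=0$ then forces $T=I$. The derivative with respect to $T$ at $I$
sends a symmetric matrix $X$ to the function
$\frac1n\eta^{\mathsf T}X\eta$ together with minus the traceless part of the
diagonal of $X$. This map is injective, and $\dim W_0=n(n+1)/2$. Since
$A\mapsto A^{\mathsf T}A$ is a submersion, $\Phi$ is admissible.

The zero set $Z$ is bounded. By Lemma~\ref{lem:balanced}, each of its limit
points has an invertible matrix, so $Z$ is compact. If $\Phi_1$ had no zero,
Lemma~\ref{lem:cut}(i) would give $e(U_n)=0$, contrary to
Lemma~\ref{lem:cubeclass}. For a zero $A$ of $\Phi_1$, the vectors
$v_i=Ae_i/\sqrt n$ form the required basis.

(ii) For a fixed orthonormal basis, the numbers $\partial_SH_{|S|}$ can be
prescribed arbitrarily by choosing the forms. The number of sets $S$ of even
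size at least four is $2^{n-1}-1-\binom n2$. For $n\geq6$ this exceeds
$\dim\operatorname O(n)=\binom n2$. By Lemma~\ref{lem:generic}, almost every
choice of forms of even degrees satisfies the hypothesis of
Lemma~\ref{lem:perturb}. We take the forms of odd degree to be zero, and the
resulting body is centrally symmetric.

(iii) The case $n\geq6$ is contained in (ii). For $n=5$ there are $16$ sets
with $|S|\geq3$, while $\dim\operatorname O(5)=10$, so the same argument
applies with forms of all degrees. For $n=4$, the hypothesis of
Lemma~\ref{lem:perturb} is supplied by Lemma~\ref{lem:soberon}.
\end{proof}

\papersubsection{The other regular polytopes}

For the $24$-cell, the level $Z_\varepsilon$ may be nonempty for every small
$\varepsilon$. The relation line shows that it contributes nothing.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Any $n+1$ affinely independent boundary points span an affine copy of the
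regular simplex. Any basis of unit vectors, together with its negative, spans
an affine copy of the cross-polytope. Cubes are covered by
Theorem~\ref{thm:main}. The dodecahedron, the $600$-cell and the $120$-cell
have $10$, $60$ and $300$ pairs of vertices, so Lemma~\ref{lem:many} excludes
them.

For the two remaining polytopes, fix a norm and put
\[
 \Phi_t(A)=\bigl(\|Av\|_t^2-1\bigr)_{v}\,,
\]
an even function on the vertices. Let $W_0$ be the space of restrictions of
quadratic forms and $W_1$ its orthogonal complement. Then $\Phi_0(A)$ is the
restriction of the form with matrix $A^{\mathsf T}A-I$. So $\Phi$ is
admissible as soon as restriction is injective on quadratic forms. We suppose
that $\Phi_1$ has no zero in $\GL_n^+$ and derive a contradiction.

For the icosahedron, the six matrices $vv^{\mathsf T}$ have a Gram matrix with
diagonal entries $1$ and other entries $1/5$. They are therefore a basis of
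the symmetric matrices. Restriction is an isomorphism, and $W_1=0$. By
Lemma~\ref{lem:kernel}(ii), $Z$ is compact. Lemma~\ref{lem:cut}(i), with
trivial $G$ and $p=2$, gives $1=0$ in $H^0(\SO(3);\F_2)$, which is absurd.

For the $24$-cell take $G=C_3$ and $p=3$. The family is admissible by
Lemma~\ref{lem:cellclass}. Let $\bar Z$ be the compact set of pairs $(t,A)$
with $A$ inscribing for $\|\cdot\|_t$ and $\det A\geq0$. Let $D\subset\bar Z$
be the part where $\det A=0$. By Lemma~\ref{lem:kernel}(iii), taking kernels
defines a map $D\to\mathcal L$. It is continuous because its finitely many
fibers are closed. It is equivariant because $\ker(Ag^{-1})=g\ker A$.

The action of $C_3$ on $\mathcal L$ is free, so we obtain a continuous
equivariant map $D\to C_3$. Its fibers are disjoint compact sets, and so it
extends equivariantly to a neighborhood of $D$ in $\bar Z$. By compactness,
this neighborhood contains $Z_\varepsilon$ for all small $\varepsilon>0$.
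Lemma~\ref{lem:cut}(ii) now gives $a\cup e(W_1)=0$, contrary to
Lemma~\ref{lem:cellclass}.
\end{proof}

The \emph{kissing number} of a convex body is the largest number of its
translates that touch it and have pairwise disjoint interiors. In $\R^4$ it is
always at least $20$~\cite{SD}, and for the ball it equals $24$~\cite{Musin}.
The inscribed $24$-cell shows that the ball is a local minimizer.

\begin{corollary}\label{cor:kissing}
If a norm on $\R^4$ satisfies $\frac{\sqrt3}2|x|\leq\|x\|\leq|x|$, then its
unit ball has kissing number at least $24$.
\end{corollary}

\begin{proof}
The vectors $\pm e_i\pm e_j$ with $i\ne j$, which we call roots, are the
vertices of a regular $24$-cell. The preceding proof gives a linear map $A$
with $\|A\alpha\|=1$ for every root $\alpha$. The quadratic form
$q(x)=|Ax|^2$ then takes values in $[1,\frac43]$ on the roots. We check that
$\|A(\alpha-\beta)\|\geq1$ for distinct roots $\alpha,\beta$.

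This is clear when their angle is $\pi/3$ or $\pi$. When it is $2\pi/3$, the
sum $\alpha+\beta$ is a root, and
\[
 q(\alpha-\beta)=2q(\alpha)+2q(\beta)-q(\alpha+\beta)\geq\tfrac83.
\]
When it is $\pi/2$, a symmetry of the $24$-cell carries $\alpha-\beta$ to
$2e_1$, and
\[
 q(2e_1)=\sum_\pm\bigl(q(e_1\pm e_2)+q(e_1\pm e_3)-q(e_2\pm e_3)\bigr)
 \geq4-\tfrac83=\tfrac43.
\]
In both cases $\|A(\alpha-\beta)\|^2\geq\frac34q(\alpha-\beta)\geq1$. So the
unit balls centered at the points $2A\alpha$ touch the unit ball and do not
overlap.
\end{proof}

\papersubsection{Equipartitions}

For masses the excess representation is again $U_n$. Rank loss is now excluded
because dependent normals leave an orthant empty.

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
For a matrix $A$ with nonzero columns $a_1,\ldots,a_n$, put
\[
 O_\eta(A)=\{x:\eta_i\langle a_i,x\rangle>0\text{ for all }i\},
 \qquad\eta\in\{\pm1\}^n.
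\]
The mass of $O_\eta(A)$ depends continuously on $A$, since masses vanish on
hyperplanes. If $Ac=0$ with $c\ne0$, choose $\eta$ with $\eta_ic_i\geq0$ for
all $i$. Any $x\in O_\eta(A)$ would satisfy $\langle Ac,x\rangle>0$. Thus a
singular matrix has an empty orthant.

\textbf{Step 1.} Prove existence for $n\leq5$.

Let $\mu$ be a symmetric mass of total measure one, let $\mu_0$ be the
standard Gaussian measure, and put $\mu_t=(1-t)\mu_0+t\mu$. Define
\[
 \Phi_t(A)=\Bigl(\bigl(\mu_t(O_\eta(A))-2^{-n}\bigr)_\eta,\
                 \bigl(|a_i|^2-1\bigr)_i\Bigr).
\]
The first component is an even function of $\eta$ with zero sum. Let $W_0$ be
the direct sum of $\R^n$ with the span of the $\eta_i\eta_j$, and let
$W_1=U_n$. The identity $O_\eta(Ag^{-1})=O_{g^{-1}\eta}(A)$ gives
$G_n$-equivariance.

At $t=0$, the coefficient of $\eta_i\eta_j$ in the first component is
\[
 2^{-n}\int\sgn\langle a_i,x\rangle\,\sgn\langle a_j,x\rangle\,d\mu_0(x)
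 =\frac{2^{1-n}}{\pi}\arcsin\frac{\langle a_i,a_j\rangle}{|a_i|\,|a_j|}.
\]
Hence $\Phi_0^0$ is smooth and transverse to zero, with zero set $\SO(n)$, and
$\Phi$ is admissible. A limit of zeros has unit columns and no empty orthant,
so it is invertible. Thus $Z$ is compact. Lemmas~\ref{lem:cut}(i)
and~\ref{lem:cubeclass} show that $\Phi_1$ has a zero. The hyperplanes
$a_i^\perp$ form the required equipartition.

\textbf{Step 2.} Construct a counterexample for $n\geq6$.

Let $\nu$ be the uniform probability measure on $S^{n-1}$. Let $M$ be the
manifold of matrices with unit columns such that $\nu(O_\eta(A))>2^{-n-1}$ for
all $\eta$. It has dimension $n(n-1)$, and its closure is a compact set of
invertible matrices. For an even polynomial $H$ let $\Theta(A,H)$ be the even
function
\[
 \eta\longmapsto\int_{O_\eta(A)\cap S^{n-1}}(1+H)\,d\nu,
\]
taken modulo constants. It lies in a space of dimension $2^{n-1}-1>n(n-1)$ and
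depends smoothly on $A$.

Even polynomials are dense in the even functions of $L^2(\nu)$, and the
indicators of the sets $O_\eta\cup O_{-\eta}$ are linearly independent. So
$\Theta(A,\cdot)$ is onto for each invertible $A$. By compactness of the
closure of $M$, it remains onto for all $A\in M$ after restriction to a
suitable finite-dimensional space $\mathcal G$ of even polynomials.
Lemma~\ref{lem:generic} provides an arbitrarily small $H\in\mathcal G$ for
which $\Theta(\cdot,H)$ has no zero on $M$.

For small $H$, the star body $K$ with radial function $(1+H)^{1/n}$ is convex
and centrally symmetric. Suppose that $n$ hyperplanes cut it into $2^n$ equal
parts. Each of them bisects $K$, and so passes through the origin. Let $A$ be
the matrix of their unit normals. The volumes of the parts are proportional to
the integrals above, so $\Theta(A,H)=0$. As $H$ is small, each
$\nu(O_\eta(A))$ is close to $2^{-n}$, and $A\in M$. This is a contradiction.
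\end{proof}

\begin{remark}
Theorem~\ref{thm:regular} concerns symmetric bodies only. Without symmetry,
Lemma~\ref{lem:kernel} fails, since a flat configuration can lie in a face of
the body. We do not decide whether every convex body in $\R^3$ has an
inscribed affine icosahedron. Nor does Corollary~\ref{cor:kissing} extend to
all four-dimensional norms by our argument. Far from the Euclidean norm, two
vertices of an inscribed $24$-cell can be at distance less than one.
\end{remark}

\end{document}
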